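\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\w}{\omega}
\newcommand{\id}{\mathrm{id}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title[Towers of subgroups and coarse classification]{Towers of subgroups and the coarse classification of locally finite-by-abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Banakh, Cencelj, Repov\v s and Zarichnyi that classifies countable locally finite-by-abelian groups up to coarse isomorphism. It needs only elementary group theory and a count of lattice points in cubes. The method also yields their classification of amenable shift-homogeneous metric spaces.
\end{abstract}

\maketitle

\section{Introduction}

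This note concerns the question of when two countable groups admit a bijection that preserves their large scale geometry. For locally finite-by-abelian groups the answer was found by Banakh, Cencelj, Repov\v s and Zarichnyi \cite{BCRZ}. We state it as Theorem~\ref{main} in the first subsection below and give a self-contained proof in Sections~\ref{s2}--\ref{s5}. The second subsection states the metric results from which the theorem was originally deduced. Our proof does not use them, but its method recovers them, as we show in Section~\ref{s6}.

\subsection{Classification of groups up to coarse isomorphism}

A map $f:G\to G'$ of groups is {\em coarse} if for every finite $E\subset G$ there is a finite $D\subset G'$ such that $x^{-1}y\in E$ implies $f(x)^{-1}f(y)\in D$. A bijection that is coarse in both directions is a {\em coarse isomorphism}, and we write $G\approx G'$ when one exists. Group isomorphisms are coarse isomorphisms, and so are compositions and finite direct products of coarse isomorphisms.

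We use the following terms.
\begin{itemize}
\item A group is {\em finite-by-abelian} if its quotient by some finite normal subgroup is abelian. It is {\em locally finite-by-abelian} if all its finitely generated subgroups have this property.
\item The {\em free rank} $r_0(G)\in\w\cup\{\infty\}$ is the supremum of those $d$ for which $\IZ^d$ embeds in $G$. Here $\w=\{0,1,2,\dots\}$ and $\IN=\w\setminus\{0\}$.
\item A subgroup $H\le G$ has {\em locally finite index} if $[\langle H\cup F\rangle:H]<\infty$ for all finite $F\subset G$.
\end{itemize}

Let $\Pi$ be the set of primes. For $k\in\IN$ and $p\in\Pi$ let $\phi_k(p)$ be the exponent of $p$ in $k$. The {\em factorizing function} of a subgroup $H\le G$ is
$$\phi_{G/H}(p)=\sup\{\phi_{[K:H]}(p):H\le K\le G,\ [K:H]<\infty\}.$$
For $\phi,\psi:\Pi\to\w\cup\{\infty\}$ we write $\phi=^*\psi$ if $\sum_p|\phi(p)-\psi(p)|<\infty$, with the convention $\infty-\infty=0$. This says that $\phi$ and $\psi$ are infinite at the same primes and differ at only finitely many primes. It is therefore equivalent to each of the conditions
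\begin{itemize}
\item $\phi+\phi_a=\psi+\phi_b$ for some $a,b\in\IN$;
\item $\phi\le\psi+\phi_b$ and $\psi\le\phi+\phi_a$ for some $a,b\in\IN$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 1.2]{BCRZ}}]\label{main}
For $i=1,2$ let $G_i$ be a countable locally finite-by-abelian group. Among the subsets of $G_i$ that generate a subgroup of locally finite index, choose one of least cardinality, $S_i$, and put $H_i=\langle S_i\rangle$. Then $G_1\approx G_2$ exactly in the following three cases:
\begin{enumerate}
\item $r_0(G_1)=r_0(G_2)=\infty$;
\item $r_0(G_1)=r_0(G_2)=0$ and $\phi_{G_1/H_1}=\phi_{G_2/H_2}$;
\item $0<r_0(G_1)=r_0(G_2)<\infty$ and $\phi_{G_1/H_1}=^*\phi_{G_2/H_2}$.
\end{enumerate}
\end{theorem}

The case of locally finite groups is due to Protasov \cite{Pr}; see also \cite{BDHM,LL}. Banakh, Higes and Zarichnyi \cite{BHZ} showed that all the groups in the theorem are coarsely isomorphic to abelian ones, and settled the case of infinite rank. The only proof of the full theorem known to us is the one in \cite{BCRZ}. It passes through a classification of amenable metric spaces. It also relies on the classification of homogeneous ultrametric spaces \cite{BZ}, on asymptotic dimension theory \cite{DS}, and on several structure theorems from \cite{BHZ}.

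We obtain all three cases from one construction. A {\em tower} in a group $G$ is a sequence of subgroups $\{1\}=G_0\le G_1\le\cdots$ with union $G$, in which every step $G_n\le G_{n+1}$ is of one of two kinds:
\begin{itemize}
\item a {\em finite step}, where the index $k_n=[G_{n+1}:G_n]$ is finite (possibly $1$);
\item an {\em infinite step}, where $G_{n+1}=G_n\times\langle z_n\rangle$ and $z_n$ has infinite order.
\end{itemize}
All terms of a tower are finitely generated. The {\em factorizing function of the tower} is the sum of the functions $\phi_{k_n}$ over its finite steps. For $\phi:\Pi\to\w\cup\{\infty\}$ put
$$\IZ_\phi=\bigoplus_{p\in\Pi}(\IZ/p\IZ)^{\phi(p)}.$$
Here and in $\IZ^\infty$, the exponent $\infty$ denotes a direct sum of countably many copies.

\begin{theorem}\label{fact}
If a locally finite-by-abelian group $G$ has a tower with factorizing function $\phi$, then $G\approx\IZ^{r_0(G)}\times\IZ_\phi$.
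\end{theorem}

The coarse isomorphism is an expansion in digits, like the binary expansion attached to the tower $0\le\IZ\le\frac12\IZ\le\frac14\IZ\le\cdots$ in $\IZ[\frac12]$. A finite step of any index can be inserted at any infinite step, and this accounts for the difference between the three cases of Theorem~\ref{main}. For the converse implication it then suffices to work in abelian groups.

Several ingredients are borrowed. Products of coset representatives along a chain appear in \cite[Section 5]{BDHM} for locally finite groups, and \cite{PT} has a related decomposition of cellular balleans. They are combined with the finiteness of conjugacy classes in \cite{BHZ}, and \cite[Theorem 4.1]{BCRZ} is a metric version. The use of $m\IZ\le\IZ$ to absorb a finite factor is also in \cite{BHZ}. Lemma~\ref{type} is the counting argument of \cite[Lemmas 7.4, 7.5 and Claim 8.1]{BCRZ}, shortened by working in an abelian group. The simplification comes from putting finite and infinite steps into one chain and taking the digits from sums of cyclic groups of prime order. Equal invariants then give the same model group, so no classification of ultrametric spaces and no separate theory for infinite rank is required.

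\subsection{Classification of shift-homogeneous metric spaces}

A map of metric spaces is {\em coarse} if for every $\delta<\infty$ there is $\e<\infty$ such that $\delta$-close points have $\e$-close images. Coarse isomorphisms are defined as before. Products carry the maximum metric, and $\IZ_\phi$ carries any invariant metric with finite balls.

The {\em $\e$-component} of a point consists of all points reachable from it by finitely many jumps of length at most $\e$. A {\em shift} of a metric space $X$ is a bijective isometry whose displacement is bounded on each $\e$-component, for every $\e<\infty$. The space is {\em shift-homogeneous} if any point can be sent to any other by a shift. It is {\em amenable} if for all $c<\infty$ and $\lambda>1$ there is a nonempty finite $F\subset X$ whose closed $c$-neighborhood has at most $\lambda|F|$ points.

Let $s(X)$ be the infimum of those finite $\e\ge0$ for which every $\delta$-component with $\e\le\delta<\infty$ contains only finitely many $\e$-components. For a shift-homogeneous space $X$ with finite balls, let $X_*$ be an $s(X)$-component. If no such $\e$ exists, then $s(X)=\infty$ and $X$ is its own only $s(X)$-component. Let $\phi_X=\sup_{\delta<\infty}\phi_{k(\delta)}$, where $k(\delta)$ is the number of $s(X)$-components that meet a given $\delta$-component. In a product of spaces, the factor $n\in\IN$ stands for an $n$-point space.

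\begin{theorem}[{\cite[Theorems 1.4 and 1.5]{BCRZ}}]\label{metric}
Let $X$ and $Y$ be shift-homogeneous metric spaces.
\begin{enumerate}
\item[(a)] If the balls of $X$ are finite, then $X\approx X_*\times\IZ_{\phi_X}$.
\item[(b)] If $X$ and $Y$ are amenable, then $X\approx Y$ if and only if some $n,m\in\IN$ satisfy
$$X_*\times n\approx Y_*\times m,\qquad\phi_n\le\phi_X,\qquad\phi_m\le\phi_Y,\qquad\phi_X-\phi_n=\phi_Y-\phi_m.$$
\end{enumerate}
\end{theorem}

\section{Towers in locally finite-by-abelian groups}\label{s2}

If $N$ is a finite normal subgroup of $L$ with $L/N$ abelian, then all conjugates of $g\in L$ lie in $gN$. So a finite-by-abelian group has finite conjugacy classes. This is the only consequence of the definition that we use.

\begin{lemma}\label{tower}
Let $G$ be a countable locally finite-by-abelian group.
\begin{enumerate}
\item[(a)] Every finitely generated subgroup of $G$ is a term of some tower in $G$.
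\item[(b)] Every tower in $G$ has exactly $r_0(G)$ infinite steps.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The given subgroup belongs to a chain of finitely generated subgroups that starts at $\{1\}$ and has union $G$. So it suffices to join two finitely generated subgroups $K\le L$ by finitely many steps.

The center $Z$ of $L$ is the intersection of the centralizers of finitely many generators. Hence it has finite index in $L$ and is finitely generated. Choose $z_1,\dots,z_d\in Z$ whose images form a basis of a free abelian subgroup of finite index in $Z/(Z\cap K)$. Then
$$K\le K\times\langle z_1\rangle\le\dots\le K\times\langle z_1\rangle\times\dots\times\langle z_d\rangle\le L$$
consists of $d$ infinite steps and one finite step.

(b) A finite step does not change $r_0$, because a subgroup of finite index in $\IZ^d$ is isomorphic to $\IZ^d$. An infinite step raises $r_0$ by one, because a copy of $\IZ^d$ in $G_n\times\langle z_n\rangle$ meets $G_n$ in a group of rank at least $d-1$. Finally, every copy of $\IZ^d$ in $G$ lies in some $G_n$.
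\end{proof}

For any $m\in\IN$, an infinite step can be replaced by the two steps
\begin{equation}\label{insert}
G_n\le G_n\times\langle z_n^m\rangle\le G_n\times\langle z_n\rangle,
\end{equation}
the first infinite and the second of index $m$. This adds $\phi_m$ to the factorizing function of the tower.

\section{Proof of Theorem~\ref{fact}}\label{s3}

Let $(G_n)_{n\in\w}$ be the tower. For each $n$ we choose an abelian group $C_n$ and a map $t_n:C_n\to G_{n+1}$ with $t_n(0)=1$.
\begin{itemize}
\item At an infinite step, $C_n=\IZ$ and $t_n(j)=z_n^j$.
\item At a finite step, $C_n=\IZ_{\phi_{k_n}}$, a group of order $k_n$, and $t_n$ is a bijection onto a set of representatives of the left cosets of $G_n$ in $G_{n+1}$.
\end{itemize}
By Lemma~\ref{tower}(b), the group $C=\bigoplus_nC_n$ is isomorphic to $\IZ^{r_0(G)}\times\IZ_\phi$. We show that
$$f:C\to G,\qquad f(c)=\cdots t_2(c_2)\,t_1(c_1)\,t_0(c_0),$$
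is a coarse isomorphism. The product has only finitely many factors different from $1$.

\begin{claim}\label{step}
The map $\mu_n:C_n\times G_n\to G_{n+1}$, $\mu_n(c,x)=t_n(c)x$, is a coarse isomorphism.
\end{claim}

\begin{proof}
At an infinite step $\mu_n$ is an isomorphism of groups. At a finite step it is a bijection, and for $t,t'\in t_n(C_n)$ and $x,x'\in G_n$ we have
$$(tx)^{-1}(t'x')=(x^{-1}t^{-1}t'x)\,(x^{-1}x').$$
The first factor on the right lies in a fixed finite set, namely the union of the conjugacy classes in $G_{n+1}$ of the finitely many elements $t^{-1}t'$. So if either of $(tx)^{-1}(t'x')$ and $x^{-1}x'$ is confined to a finite set, then so is the other. Since $C_n$ is finite, the claim follows.
\end{proof}

Put $C_{<n}=\bigoplus_{j<n}C_j$ and $C_{\ge n}=\bigoplus_{j\ge n}C_j$, and let $f_n$ be the restriction of $f$ to $C_{<n}$. Since $f_{n+1}=\mu_n\circ(\id\times f_n)$, induction shows that $f_n$ is a coarse isomorphism of $C_{<n}$ onto $G_n$. In particular, $f$ is a bijection.

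For $u\in C_{\ge n}$ and $v\in C_{<n}$ we have $f(u+v)=f(u)f_n(v)$. Thus $f$ carries the cosets of $C_{<n}$ onto the left cosets of $G_n$. For two points $c=u+v$ and $c'=u+v'$ of the same coset,
$$c'-c=v'-v\quad\text{and}\quad f(c)^{-1}f(c')=f_n(v)^{-1}f_n(v').$$
Every finite subset of $C$ lies in some $C_{<n}$, so $f$ is coarse because the maps $f_n$ are. Every finite subset of $G$ lies in some $G_n$, so $f^{-1}$ is coarse because the maps $f_n^{-1}$ are. \qed

\section{Coarse invariants of the groups $\IZ^r\times\IZ_\phi$}\label{s4}

Every finite subset of $\IZ_\phi$ lies in a finite subgroup, and $\phi$ is the supremum of the functions $\phi_{|C|}$ over the finite subgroups $C\le\IZ_\phi$. For $R\in\IN$ put $I_R=\{-R,\dots,R\}$.

\begin{lemma}\label{rank}
If $\IZ^r\times\IZ_\phi\approx\IZ^{r'}\times\IZ_\psi$, where $r,r'\in\w\cup\{\infty\}$, then $r=r'$.
\end{lemma}

\begin{proof}
Suppose that $r'<r$. Put $d=r'+1$ and restrict the coarse isomorphism to an injective coarse map $f$ on $\IZ^d$. There are $c\in\IN$ and a finite subgroup $B\le\IZ_\psi$ such that $f(x+I_1^d)\subset f(x)+(I_c^{r'}\times B)$ for all $x$. Iterating, we get $f(I_R^d)\subset f(0)+(I_{cR}^{r'}\times B)$. Hence $(2R+1)^{r'+1}\le(2cR+1)^{r'}|B|$ for all $R$, which is impossible. The case $r<r'$ is symmetric.
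\end{proof}

\begin{lemma}\label{type}
If $r<\infty$ and $\IZ^r\times\IZ_\phi\approx\IZ^r\times\IZ_\psi$, then $\phi=^*\psi$. If $r=0$, then $\phi=\psi$.
\end{lemma}

\begin{proof}
Put $P=\IZ_\phi$ and $Q=\IZ_\psi$, and write $\widehat A=\IZ^r\times A$ for a subset $A$ of $P$ or $Q$. Let $f:\widehat P\to\widehat Q$ be a coarse isomorphism.

For a finite subgroup $C\le P$, the group $\widehat C$ has a finite symmetric generating set $E$. There is a finite subgroup $D\le Q$ such that $f(x+E)\subset f(x)+\widehat D$ for all $x$. Iterating, we see that
\begin{equation}\label{coset}
f\text{ maps each coset of }\widehat C\text{ into a coset of }\widehat D.
\end{equation}
This remains true when $D$ is enlarged, and the analogous statement holds for $f^{-1}$.

Let $B\le Q$ be a finite subgroup given by \eqref{coset} for $C=\{0\}$. If $r=0$, take $B=\{0\}$. For each $y\in Q$ the preimage of $\widehat{y+B}$ is a union of cosets of $\IZ^r\times\{0\}$, so it equals $\widehat{P_y}$ for some nonempty $P_y\subset P$. This set is finite by \eqref{coset} applied to $f^{-1}$.

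We claim that $|P_y|$ does not depend on $y$. Given $y,y'\in Q$, the injection
$$h(x)=f^{-1}\big(f(x)+(0,y'-y)\big)$$
maps $\widehat{P_y}$ into $\widehat{P_{y'}}$. As $f^{-1}$ is coarse, $h(x)-x$ takes only finitely many values. So there is $c\in\IN$ such that $h(I_R^r\times P_y)\subset I_{R+c}^r\times P_{y'}$ for all $R$, and therefore
$$(2R+1)^r|P_y|\le(2R+2c+1)^r|P_{y'}|.$$
Letting $R\to\infty$ gives $|P_y|\le|P_{y'}|$, which proves the claim. Denote the common cardinality by $n$. If $r=0$, then $n=1$.

Now take any finite subgroup $C\le P$, and choose $D\supset B$ as in \eqref{coset}. Then $f^{-1}(\widehat D)=\widehat A$, where $|A|=n\,[D:B]$. By \eqref{coset}, the set $A$ is a union of cosets of $C$. So $|C|$ divides $n\,[D:B]$, and hence $n|D|$. This gives $\phi\le\psi+\phi_n$. By symmetry, $\psi\le\phi+\phi_{n'}$ for some $n'\in\IN$, with $n'=1$ if $r=0$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s5}

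Let $G$ be a countable locally finite-by-abelian group, let $r=r_0(G)$, and let $S$ and $H=\langle S\rangle$ be chosen as in the theorem.

\begin{claim}\label{model}
The group $G$ has the following models.
\begin{enumerate}
\item If $r=\infty$, then $G\approx\IZ^\infty\times\IZ_\phi$ with $\phi\equiv\infty$.
\item If $r=0$, then $G\approx\IZ_{\phi_{G/H}}$.
\item If $0<r<\infty$, then there is $a\in\IN$ such that $G\approx\IZ^r\times\IZ_{\phi_{G/H}+\phi_{am}}$ for every $m\in\IN$.
\end{enumerate}
\end{claim}

\begin{proof}
By Theorem~\ref{fact} it suffices to find towers with these factorizing functions. By Lemma~\ref{tower}, $G$ has a tower, and this tower has $r$ infinite steps. If $r=\infty$, apply \eqref{insert} with $m=j!$ at the $j$-th infinite step, for every $j$. The resulting tower has factorizing function identically $\infty$.

Let $r<\infty$. A term of the tower that lies above all its infinite steps is finitely generated and has locally finite index in $G$. Hence $S$ is finite. If $r=0$, the trivial subgroup is such a term, so $S=\emptyset$ and $H=\{1\}$.

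By Lemma~\ref{tower}(a) there is a tower $(G_n)$ with $H=G_N$ for some $N$. Its steps above $H$ are finite, since $H$ has locally finite index. A subgroup $K$ that contains $H$ with finite index is finitely generated. So it lies in some $G_n$ with $n>N$, and $[K:H]$ divides $[G_n:H]=k_N\cdots k_{n-1}$. It follows that $\phi_{G/H}=\sum_{n\ge N}\phi_{k_n}$.

The factorizing function of this tower is thus $\phi_{G/H}+\phi_a$, where $a$ is the product of the indices of the finite steps below $H$. If $r=0$, then $a=1$. If $r>0$, the tower has an infinite step, and \eqref{insert} adds $\phi_m$ for any $m$.
\end{proof}

We return to the groups $G_1,G_2$ of the theorem. If condition (1) or (2) holds, Claim~\ref{model} gives them the same model. Suppose that (3) holds, and let $a_1,a_2$ be given by Claim~\ref{model}(3). Choose $b_1,b_2\in\IN$ with $\phi_{G_1/H_1}+\phi_{b_1}=\phi_{G_2/H_2}+\phi_{b_2}$. Taking $m=a_2b_1$ for $G_1$ and $m=a_1b_2$ for $G_2$, we again obtain the same model. In each case $G_1\approx G_2$.

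Conversely, suppose that $G_1\approx G_2$. Their models are then coarsely isomorphic, so $r_0(G_1)=r_0(G_2)$ by Lemma~\ref{rank}. If this rank is infinite, (1) holds. If it is zero, Lemma~\ref{type} gives (2). Otherwise Lemma~\ref{type} gives $\phi_{G_1/H_1}+\phi_{a_1}=^*\phi_{G_2/H_2}+\phi_{a_2}$, which is (3). \qed

\section{Proof of Theorem~\ref{metric}}\label{s6}

We repeat the arguments of Sections~\ref{s3} and \ref{s4}, with shifts in place of coset representatives and the sets provided by amenability in place of cubes.

\smallskip
(a) Put $s=s(X)$. If $s=\infty$, then $X_*=X$ and $\phi_X=0$, so assume that $s<\infty$. By homogeneity and the finiteness of balls, only finitely many distances occur below any given bound. Hence the $s$-components coincide with the $\e$-components for all $\e$ slightly larger than $s$. So for $\delta<\infty$ each $\delta$-component meets only finitely many $s$-components.

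Let $X_n$ be the $(s+n)$-component containing $X_0=X_*$, and let $k_n$ be the number of $(s+n)$-components in $X_{n+1}$. Put $C_n=\IZ_{\phi_{k_n}}$ and write these components as $t_n(c)(X_n)$, $c\in C_n$, where the $t_n(c)$ are shifts and $t_n(0)=\id$. Then $X_n$ consists of $k_0\cdots k_{n-1}$ $s$-components, so $C=\bigoplus_nC_n$ is isomorphic to $\IZ_{\phi_X}$. Define
$$t(c)=\cdots\circ t_1(c_1)\circ t_0(c_0),\qquad f:X_0\times C\to X,\quad f(x,c)=t(c)(x).$$

By induction, $f$ restricts to a bijection $f_n:X_0\times C_{<n}\to X_n$. The finitely many shifts involved in $f_n$ have bounded displacement on $X_n$, so $f_n$ is at bounded distance from the projection to $X_0$. As $C_{<n}$ is finite, $f_n$ is a coarse isomorphism.

For $u\in C_{\ge n}$ and $v\in C_{<n}$ we have $f(x,u+v)=t(u)(f_n(x,v))$. Thus $f$ maps each set $X_0\times(u+C_{<n})$ onto an $(s+n)$-component by an isometric copy of $f_n$. Given $\delta$, take $n$ so large that $\delta$-close points of $X_0\times C$ lie in one such set and $\delta$-close points of $X$ lie in one such component. This shows that $f$ and $f^{-1}$ are coarse.

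\smallskip
(b) An amenable homogeneous space has finite balls, so (a) applies to $X$ and $Y$. If $n,m$ are as in the statement, then
$$X\approx X_*\times n\times\IZ_{\phi_X-\phi_n}\approx Y_*\times m\times\IZ_{\phi_Y-\phi_m}\approx Y.$$

Conversely, let $g:X\to Y$ be a coarse isomorphism. Suppose that $s(X)<\infty$. Then for some $\e<\infty$ the map $g$ sends each $s(X)$-component into an $\e$-component. The preimage of a $\delta$-component of $Y$ lies in a $\delta'$-component of $X$ with $\delta'<\infty$, so it meets finitely many $s(X)$-components. Hence $s(Y)\le\e$. By symmetry, $s(X)$ and $s(Y)$ are both finite or both infinite. If they are infinite, $n=m=1$ will do.

Assume that they are finite. Put $P=\IZ_{\phi_X}$ and $Q=\IZ_{\phi_Y}$, and take a coarse isomorphism $f:X_*\times P\to Y_*\times Q$ provided by (a). Write $\widehat A=X_*\times A$ for $A\subset P$ and $\widehat A=Y_*\times A$ for $A\subset Q$. By cosets of $\widehat C$ we now mean the sets $\widehat{x+C}$.

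Property \eqref{coset} still holds. Indeed, all cosets of $\widehat C$ are connected by jumps of one fixed size. So their images are connected by jumps of a fixed size $\e$, and we may let $D$ be the subgroup generated by the $\e$-ball about $0$ in $Q$. The same applies to $f^{-1}$. We therefore obtain $B$, the finite sets $P_y$ and the injections $h:\widehat{P_y}\to\widehat{P_{y'}}$ as in the proof of Lemma~\ref{type}, with $y'-y$ added in the second coordinate. Each $h$ has displacement at most some $c<\infty$.

Given $\lambda>1$, take a set $F\subset X$ as in the definition of amenability and split it along the $s(X)$-components. Some nonempty piece $F'$ has at most $\lambda|F'|$ points in its $c$-neighborhood within its own component. By homogeneity we may assume that this component is $X_*$. Applying $h$ to $F'\times P_y$ gives $|P_y|\le\lambda|P_{y'}|$. As $\lambda$ is arbitrary, all the sets $P_y$ have the same cardinality $n$.

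Put $m=|B|$. Since $f(X_*\times P_0)=Y_*\times B$, we have $X_*\times n\approx Y_*\times m$. Let $\chi$ be the supremum of the functions $\phi_{[D:B]}$ over the finite subgroups $D$ with $B\le D\le Q$, so that $\phi_Y=\phi_m+\chi$. As in Lemma~\ref{type}, the order of every finite subgroup $C\le P$ divides some $n\,[D:B]$.

In the other direction, given such a $D$, choose $C$ by \eqref{coset} applied to $f^{-1}$. Then $\widehat C$ is a disjoint union of preimages of cosets of $\widehat D$, each of the form $\widehat A$ with $|A|=n\,[D:B]$. So $n\,[D:B]$ divides $|C|$. Therefore $\phi_X=\phi_n+\chi$, and $\phi_X-\phi_n=\chi=\phi_Y-\phi_m$. \qed

\end{document}
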